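\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\lip}{{\sf lip}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\title{A trichotomy for long induced paths\\ in sparse graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graph class that excludes a biclique as a subgraph, a path of order~$n$ forces an induced path whose order grows with~$n$. In the classes studied so far this growth is polynomial, polylogarithmic, or doubly logarithmic. In 2023 Defrain and Raymond asked for criteria that tell these behaviors apart.

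We answer this question for all classes defined by finitely many forbidden induced subgraphs. No fourth behavior occurs, and two explicit families of graphs, ladders and urchins, determine which of the three does. The lower bounds hold for arbitrary hereditary classes. We also show that excluding $K_k$ as a topological minor forces induced paths of order $(\log n)^{1/k-o(1)}$, where the exponent is optimal up to a constant factor.

\vskip5pt\noindent{\bf Keywords:} induced paths, hereditary classes, forbidden induced subgraphs, topological minors.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and logarithms are taken in base~2. We write $\lip(G)$ for the largest order (number of vertices) of an induced path in~$G$. For a graph class $\G$ we set
\[
f_\G(n)=\min\{\lip(G) : G\in\G \text{ has a path of order } n\},
\]
with $\min\emptyset=\infty$. A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{weakly sparse} if for some $s$ none of its members has a $K_{s,s}$ subgraph. A hereditary class that is not weakly sparse contains all cliques or all bicliques, so its function $f_\G$ is bounded. Galvin, Rival, and Sands~\cite{GRS} proved that $f_\G$ tends to infinity in every other case. Hunter, Milojevi\'c, Sudakov, and Tomon gave the following quantitative form, building on a bound of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} for degenerate graphs.

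\begin{theorem}[\cite{HMST}]\label{th:hmst}
If $\G$ is weakly sparse, then $f_\G(n)=\Omega\left(\frac{\log\log n}{\log\log\log n}\right)$.
\end{theorem}

Much better bounds hold for some smaller classes.

\begin{theorem}[\cite{HR}]\label{th:hr}
If $\G$ has bounded pathwidth, then $f_\G(n)=n^{\Omega(1)}$. If $\G$ excludes a topological minor, then $f_\G(n)=(\log n)^{\Omega(1)}$.
\end{theorem}

Esperet, Lemoine, and Maffray~\cite{ELM} conjectured that bounded degeneracy is enough for a polylogarithmic bound. Defrain and Raymond~\cite{DR} refuted this with 2-degenerate graphs for which $f_\G(n)=O((\log\log n)^2)$. With Cou\"etoux~\cite{CDR} they later reached $O(\log\log n\cdot\log\log\log n)$. Three very different growth rates thus appear, and \cite{DR} ends with the following problem.

\begin{question}[\cite{DR}]\label{que}
What properties of a weakly sparse class $\G$ decide whether $f_\G(n)$ is polynomial in $n$, in $\log n$, or in $\log\log n$?
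\end{question}

Arbitrary hereditary classes can be tuned to have intermediate growth (see Section~\ref{sec:disc}), so a classification needs some finiteness assumption. A class is \emph{finitely defined} if it consists of the graphs with no induced subgraph in some finite set~$\F$. This is also the setting of the treewidth dichotomy of Lozin and Razgon~\cite{LR}. We answer Question~\ref{que} for all such classes, in terms of two families of graphs.

\begin{itemize}
\item A \emph{$q$-ladder} consists of two disjoint paths $a_1\dots a_p$ and $b_1\dots b_{p'}$ and a non-empty set of edges between them, called \emph{rungs}, subject to two conditions. No rung is incident with the first $q$ or the last $q$ vertices of either path. If two rungs $a_ib_{j'}$ and $a_{i'}b_j$ \emph{cross}, meaning that $i<i'$ and $j<j'$, then $i'=i+1$ and $j'=j+1$.
\item A \emph{$q$-urchin} is obtained from a disjoint union of $q$ paths by adding one vertex, the \emph{center}. The center has a neighbor in each of the paths, but none among its first $q$ or last $q$ vertices.
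\end{itemize}

We say that a hereditary class \emph{has ladders} if, for every $q$, it contains a graph with $q$ components that are all $q$-ladders. We define \emph{having urchins} in the same way. A class that has urchins has ladders (Remark~\ref{rem:ul}). Our main result is the following.

\begin{restatable}{theorem}{main}\label{th:main}
Let $\G$ be a finitely defined and weakly sparse class that contains all paths.
\begin{enumerate}
\item If $\G$ does not have ladders, then $f_\G(n)=n^{\Theta(1)}$.
\item If $\G$ has ladders but does not have urchins, then $f_\G(n)=(\log n)^{\Omega(1)}$ and $f_\G(n)=O(\log n)$.
\item If $\G$ has urchins, then $f_\G(n)=(\log\log n)^{1+o(1)}$.
\end{enumerate}
\end{restatable}

The assumption on paths only discards a trivial case: if $\G$ omits a path, then its graphs have no long paths at all, by Theorem~\ref{th:hmst}. The item that applies can be computed from $\F$ (Remark~\ref{rem:dec}). The two lower bounds do not need $\F$ to be finite.

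\begin{theorem}\label{th:lower}
Let $\G$ be a hereditary and weakly sparse class.
\begin{enumerate}
\item\label{it:poly} If $\G$ does not have ladders, then $f_\G(n)=n^{\Omega(1)}$.
\item\label{it:polylog} If $\G$ does not have urchins, then $f_\G(n)=(\log n)^{\Omega(1)}$.
\end{enumerate}
\end{theorem}

The graphs that we build from urchins are 2-degenerate. Hence the conjecture of Esperet, Lemoine, and Maffray is true in a finitely defined class if and only if that class does not have urchins. For a single forbidden subgraph the criteria take a simple form.

\begin{corollary}\label{cor:sub}
Let $H$ be a bipartite graph that is not a disjoint union of paths, and let $\G$ be the class of graphs with no $H$ subgraph.
\begin{enumerate}
\item If every component of $H$ is a subcubic tree whose vertices of degree~3 are pairwise adjacent, then $f_\G(n)=n^{\Theta(1)}$.
\item Otherwise, if every component of $H$ is a tree with a vertex $v$ such that the neighbors of $v$ have degree at most~3 and its non-neighbors have degree at most~2, then $f_\G(n)=(\log n)^{\Theta(1)}$.
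\item In all other cases $f_\G(n)=(\log\log n)^{1+o(1)}$.
\end{enumerate}
\end{corollary}

Both parts of Theorem~\ref{th:lower} rest on a Ramsey-type statement that is valid in all graphs. A \emph{$(k,m)$-cage} in $G$ consists of a set $S$ of $k$ vertices and $m$ disjoint induced paths of $G-S$ such that every vertex of $S$ has a neighbor in each of the paths. Edges inside $S$ and between the paths are allowed.

\begin{restatable}{theorem}{cagethm}\label{th:cage}
Let $k,m,t\geq 1$. If a graph $G$ with $\lip(G)\leq t$ has a path of order $(12mt)^{\binom{k+t}{k}}$, then it has a $(k,m)$-cage.
\end{restatable}

This also has consequences for classes that are not finitely defined. Recall that a \emph{theta} is a subdivision of $K_{2,3}$, and that even-hole-free graphs have no induced theta.

\begin{corollary}\label{cor:top}
Let $k\geq 3$. We have $f_\G(n)=\Omega\big((\log n/\log\log n)^{1/k}\big)$ if $\G$ is the class of graphs with no $K_k$ topological minor, or the class of graphs with no $K_k$ subgraph and no induced theta. Moreover, $f_\G(n)=(\log n)^{\Omega(1)}$ for every weakly sparse class $\G$ that excludes a biclique as an induced minor.
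\end{corollary}

For topological minors the best previous exponent was $\Omega(1/(k\log^2k))$, due to Duron, Esperet, and Raymond~\cite{DER2}. The chordal graphs of clique number $k-1$ constructed in~\cite{ELM} show that, for $k\geq 5$, the exponent cannot exceed $2/(k-2)$ in either of the first two classes.

The closest earlier results are those of Duron, Esperet, and Raymond~\cite{DER1,DER2}. They forbid an ordered, not necessarily induced, pattern of chords along the long path, and characterize the patterns that give polynomial and polylogarithmic bounds. The lower bounds in the first two items of Corollary~\ref{cor:sub} can be derived from their work. For hereditary classes, finding a pattern is not enough: the obstruction must be induced, and the extremal graphs must be built from whichever obstruction the class contains.

Several of our tools have known relatives. Apart from their long ends, our ladders are the clean ladders of Allred, Ding, and Oporowski~\cite{ADO}, who also obtain them by uncrossing rungs. A cage with no edge inside $S$ or between its paths is a constellation in the sense of~\cite{CHS}. The construction of Section~\ref{sec:rib} is a variant of those of~\cite{DR,CDR}.

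\paragraph{Organization of the paper.}
Section~\ref{sec:prel} contains terminology and two simple lemmas. We prove Theorem~\ref{th:cage} and the polylogarithmic bounds in Section~\ref{sec:cage}, and the polynomial bound in Section~\ref{sec:poly}. The logarithmic construction is given in Section~\ref{sec:temp}. The doubly logarithmic one occupies Sections~\ref{sec:rib} and~\ref{sec:real}, where the proof of Theorem~\ref{th:main} is completed. Section~\ref{sec:disc} discusses the limits of the classification.

\section{Preliminaries}\label{sec:prel}

\paragraph{Paths.}
We often identify a subgraph with its vertex set, and write $N[X]$ for the closed neighborhood of~$X$. Two sets \emph{touch} if they intersect or are joined by an edge. Otherwise they are \emph{anticomplete}. A \emph{shortcut} of a path $P$ is a shortest path that has the same ends as $P$ and whose vertices form a subsequence of~$P$. Every shortcut is an induced path.

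\begin{remark}\label{rem:ul}
For $q\geq 3$, every $q$-urchin contains an induced $q$-ladder. Take one path of the urchin as the first path. For the second, join through the center the initial segments of two other paths, each ending at the first neighbor of the center.
\end{remark}

\paragraph{Anticomplete sets.}
We use the theorem of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}: an $n$-vertex graph with no $K_{s,s}$ subgraph has $O_s(n^{2-1/s})$ edges.

\begin{lemma}\label{lem:anti}
For all $s,m,r$ there is an integer $c$ such that the following holds for every $t\geq 2$. In a graph with no $K_{s,s}$ subgraph, among any $t^c$ disjoint sets of at most $rt$ vertices there are $m$ that are pairwise anticomplete.
\end{lemma}

\begin{proof}
Let $N=t^c$. The union of the sets spans $O_s((rtN)^{2-1/s})$ edges. If $c$ is large, the proportion of pairs of sets that touch is therefore less than $1/m^2$. With positive probability, $m$ distinct random sets contain no such pair.
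\end{proof}

\begin{lemma}\label{lem:one}
Let $\G$ be a hereditary and weakly sparse class that does not have ladders (resp.\ urchins). There are $q\geq3$ and $c$ with the following property. If $G\in\G$ has a path of order $n\geq t^c$, where $t=\lip(G)\geq2$, then it has a path of order $\lfloor n/t^c\rfloor$ whose vertex set contains no induced $q$-ladder (resp.\ $q$-urchin).
\end{lemma}

\begin{proof}
Choose $q$ such that no graph of $\G$ is a disjoint union of $q$ graphs that are $q$-ladders (resp.\ $q$-urchins). As $\G$ is hereditary, we may increase $q$ and assume $q\geq 3$. An induced $q$-ladder or $q$-urchin of $G$ has at most $qt+1$ vertices. Take $t^c$ disjoint subpaths of order $\lfloor n/t^c\rfloor$. If each of them contained an induced $q$-ladder (resp.\ $q$-urchin), then for large $c$ Lemma~\ref{lem:anti} would give $q$ pairwise anticomplete ones.
\end{proof}

\section{Combs, cages, and urchins}\label{sec:cage}

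To find a cage we grow many induced paths at the same time, in the spirit of Gy\'arf\'as' path argument~\cite{Gya}. At each step, either many of the paths advance by one vertex, or a single vertex is adjacent to many of them. We recall the statement.

\cagethm*

\begin{proof}
A \emph{comb} consists of a path $P$, a family of disjoint induced paths called \emph{teeth}, and a set $S$ of vertices disjoint from $P$ and from the teeth. Each tooth meets $P$ exactly in its last vertex, called its \emph{anchor}. The comb has \emph{type} $(j,d)$ if
\begin{itemize}
\item $|S|=j$;
\item the first $d$ vertices of each tooth lie outside $N[P]$, so that each tooth has at least $d+1$ vertices; and
\item every vertex of $S$ has a neighbor among the first $d+1$ vertices of each tooth.
\end{itemize}
For $0\leq j\leq k$ and $0\leq d\leq t$ let
\[
M(j,d)=\frac{1}{12t}\,(12mt)^{\binom{(k-j)+(t-d)}{k-j}}.
\]
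We show by downward induction on $j+d$ that if $G$ has a comb of type $(j,d)$ with $M(j,d)$ teeth, then it has a $(k,m)$-cage. This proves the theorem, since a path whose vertices are viewed as one-vertex teeth is a comb of type $(0,0)$.

If $j=k$, then $S$ and the $m$ teeth form a cage. The case $d=t$ cannot occur, as $\lip(G)\leq t$. Otherwise let $a=M(j+1,d)$ and $b=M(j,d+1)$. By Pascal's rule the comb has $12tab$ teeth. We call \emph{front} of a tooth its $(d+1)$-th vertex.

Suppose first that $N[h]$ contains at least $3a$ fronts for some $h\in P$. At most one of the corresponding teeth contains $h$, so at least $a$ of them are anchored in the same component of $P-h$. With this component and the set $S\cup\{h\}$ they form a comb of type $(j+1,d)$, and we conclude by induction.

We may thus assume that $N[h]$ contains fewer than $3a$ fronts for every $h\in P$. Cut $P$ into $2b$ consecutive subpaths, called \emph{blocks}, with $6ta$ anchors each. Replacing each block by a shortcut gives a path $P'$ of order at most $2bt$, so $N[P']$ contains fewer than $6tab$ fronts. Hence there are $b$ blocks $X$ for which we can choose a tooth $Q$ that is anchored in $X$ and whose front $x$ lies outside $N[P']$.

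For each of them, let $Q^+$ be the subpath of $Q$ from $x$ to its anchor. The graph $G[Q^+\cup X]$ is connected and meets~$P'$. We replace $Q^+$ by a shortest path from $x$ to $P'$ in this graph. The result is an induced path, because the first $d$ vertices of $Q$ are anticomplete to $X$ and to $Q^+-x$. It meets $P'$ only in its last vertex, and its first $d+1$ vertices are unchanged and lie outside $N[P']$. The sets $Q\cup X$ are pairwise disjoint, hence so are the new teeth. With $P'$ and $S$ they form a comb of type $(j,d+1)$ with $b$ teeth, and we conclude by induction.
\end{proof}

As $\binom{k+t}{k}\leq(t+1)^k$, we get the following.

\begin{remark}\label{rem:cage}
Fix $k$ and $c$. If a graph $G$ with $t=\lip(G)\geq2$ has a path of order $n$ and no $(k,t^c)$-cage, then $\log n\leq (t+1)^k\log(12t^{c+1})$. In particular $t=\Omega\big((\log n/\log\log n)^{1/k}\big)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
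A $(k,\binom k2)$-cage contains a subdivision of $K_k$, so the first case follows from Remark~\ref{rem:cage}. The second class is weakly sparse by Ramsey's theorem. By Lemma~\ref{lem:anti} and Remark~\ref{rem:cage}, in the last two cases it is enough to exclude a cage of constant size whose paths are pairwise anticomplete.

In such a $(k,3)$-cage, either $S$ is a clique, or two non-adjacent vertices of $S$ are joined through the three paths by an induced theta. In the last case, let $K_{m,m}$ be the excluded induced minor and choose $k$ so that any $k$ vertices of a graph of the class include $m$ pairwise non-adjacent ones. Contracting the paths of such a $(k,m)$-cage then gives an induced $K_{m,m}$.
\end{proof}

\begin{lemma}\label{lem:urchin}
For all $s,q$ there are $k,c$ such that the following holds for every $t\geq2$. If $\lip(G)\leq t$ and $G$ has no $K_{s,s}$ subgraph and no induced $q$-urchin, then $G$ has no $(k,t^c)$-cage.
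\end{lemma}

\begin{proof}
Let $k=2qs$. If $c$ is large, then by Lemma~\ref{lem:anti} a $(k,t^c)$-cage has $s2^k+qk$ pairwise anticomplete paths. Any $s$ vertices of $S$ have fewer than $s$ common neighbors, so at most $s2^k$ of these paths contain a vertex with $s$ or more neighbors in~$S$. In each of the other paths, the first $q$ and last $q$ vertices have at most $2q(s-1)<k$ neighbors in $S$ altogether, so some $h\in S$ is adjacent to none of them. The same vertex $h$ is obtained for $q$ paths, and it is the center of an induced $q$-urchin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(\ref{it:polylog})]
Let $G\in\G$ have a path of order $n\geq 2$ and let $t=\lip(G)$. Either $n\leq t^{O(1)}$, or Lemma~\ref{lem:urchin} and Remark~\ref{rem:cage} apply to the subgraph induced by the path of Lemma~\ref{lem:one}. In both cases $\log n=O(t^{k+1})$, where $k$ depends only on~$\G$.
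\end{proof}

\section{Graphs without ladders have long induced paths}\label{sec:poly}

In this section we fix $s$ and $q\geq3$, and constants may depend on them. We consider an integer $t\geq2$ and a graph $G$ with $\lip(G)\leq t$ that has no $K_{s,s}$ subgraph and no induced $q$-ladder. By Remark~\ref{rem:ul} and Lemma~\ref{lem:urchin}, there are constants $k$ and $c_0$ such that $G$ has no $(k,t^{c_0})$-cage.

The plan is to reroute a long path so that many pieces of it are attached to the rest through two vertices only. We then take a shortest path through all these pieces and show that a chord between two of its sections would create a ladder.

A \emph{necklace} is a path partitioned into subpaths, called \emph{beads}. It has \emph{complexity} at most $r$ if each bead is a concatenation of at most $r$ induced paths. The next lemma wraps some of the beads in an insulating layer.

\begin{lemma}\label{lem:thin}
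For every $r$ there is a constant $c$ such that the following holds for every $m\geq t$. Let $P$ be a necklace of complexity at most $r$ with at least $m^c$ beads. Then there is a necklace $P'$ with $m$ beads and $V(P')\subseteq V(P)$ in which every bead has the form $Z^-ZZ^+$, where $Z^-$ and $Z^+$ are non-empty induced paths and $Z$ is a bead of $P$ that is anticomplete to the other beads of~$P'$.
\end{lemma}

\begin{proof}
Let $N=m^{c_1}$, for a constant $c_1$ that is large in terms of $r$, and let $c=2^{rk}c_1$.

\begin{claim}\label{cl:spread}
There are a subpath $P^*$ of $P$ and a family $\cZ$ of at least $N$ beads contained in $P^*$ such that every vertex of $P^*$ touches fewer than $3\sqrt{|\cZ|}$ members of~$\cZ$.
\end{claim}

\begin{proof}
Start with $P^*=P$ and the family $\cZ$ of all beads. Suppose that some $h\in P^*$ touches at least $3\sqrt{|\cZ|}$ members. At most one of them contains $h$, so a component of $P^*-h$ contains at least $\sqrt{|\cZ|}$ of them. We replace $P^*$ by this component and $\cZ$ by these members, and repeat. After at most $rk$ steps we still have $|\cZ|\geq N$, so it suffices to show that the process cannot make $rk$ steps.

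If it did, each of the $rk$ removed vertices would have a neighbor in each of the remaining beads. In each of these beads, one of the $r$ induced paths would then touch $k$ removed vertices. As $N\geq2^{rk}t^{c_0}$, the same $k$ vertices would occur for $t^{c_0}$ beads, which gives a $(k,t^{c_0})$-cage.
\cqed
\end{proof}

Let $z=|\cZ|$. Cut $P^*$ into $m+2$ consecutive blocks, each containing at least $\lfloor z/(m+2)\rfloor$ members of~$\cZ$. In each block, independently, choose one of these members $Z$ uniformly at random. Replace the parts of the block before and after $Z$ by shortcuts $Z^-$ and $Z^+$, which for now may be empty. The new beads $Z^-ZZ^+$ have the same ends as the blocks, so they form a necklace.

A new bead has at most $(r+2)t$ vertices, so it touches at most $3(r+2)t\sqrt z$ members of~$\cZ$. Given two distinct blocks, the member chosen in the first therefore touches the new bead of the second with probability at most
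\[
\frac{3(r+2)t\sqrt z}{\lfloor z/(m+2)\rfloor}<\frac1{(m+2)^2},
\]
as $z\geq m^{c_1}$ and $m\geq t$. So there is a choice for which none of these events happens. For this choice $Z^-$ and $Z^+$ are non-empty, except possibly in the first and last beads, which we discard.
\end{proof}

\begin{lemma}\label{lem:poly}
There is a constant $c$ such that $G$ has no path of order~$t^c$.
\end{lemma}

\begin{proof}
Suppose that there is such a path, and view it as a necklace with one-vertex beads. We apply Lemma~\ref{lem:thin} $q$ times, merge the beads in consecutive pairs, and apply Lemma~\ref{lem:thin} three more times. The complexity never exceeds $4q+8$, so for large $c$ we can end with a necklace $P$ that has $t+2$ beads. We delete from $G$ the vertices outside~$P$.

No application of the lemma adds vertices to the necklace. Hence every bead $Y$ of $P$ has subpaths $Y_0\subset Y_1\subset Y_2\subset Y_3=Y$ with the following properties.
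\begin{enumerate}[(a)]
\item We have $N[Y_i]\subseteq Y_{i+1}$ for $i\leq2$, and the ends of $Y$ lie outside~$Y_2$.
\item The path $Y_0$ is the concatenation of two subpaths. The first contains all vertices at distance at most $q$ from some vertex $x$, and the second contains all vertices at distance at most $q$ from some vertex~$y$.
\end{enumerate}
We call $x$ and $y$ the \emph{tips} of~$Y$. Let $A$ be a shortcut of the subpath of $Y$ going from $x$ back to the first vertex of $Y$, and let $B$ be a shortcut of the subpath going from $y$ to the last vertex of~$Y$. Both are oriented away from their tip, so each $Y_i$ meets them in initial segments.

\begin{claim}\label{cl:cut}
There are vertices $a\in A$ and $b\in B$ in $Y_2\setminus Y_0$, and disjoint paths $A'$ and $B'$ with vertices in $(A\cup B)\setminus(Y_1\cup\{a,b\})$, such that
\begin{itemize}
\item $A'$ starts at a neighbor of $a$, $B'$ starts at a neighbor of $b$, and they finish at the two ends of $Y$, in some order;
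\item $A'\cup B'$ is anticomplete to the vertices of $A$ before $a$ and to the vertices of $B$ before~$b$.
\end{itemize}
\end{claim}

\begin{proof}
Let $A^-=A\cap Y_2$ and $A^+=A\setminus Y_2$, and define $B^-$ and $B^+$ similarly. All four paths are non-empty. By~(a), the last vertices of $A^-$ and $B^-$ lie outside~$Y_1$. If there is no edge between $A^-$ and $B^+$ and none between $B^-$ and $A^+$, we take these last vertices as $a$ and $b$, with $A'=A^+$ and $B'=B^+$.

Otherwise we may assume by symmetry that some vertex of $A^-$ has a neighbor in~$B^+$. Let $a$ be the first one and let $A^*$ be the part of $A$ after~$a$. By~(a) we have $a\notin Y_1$, so $A^*$ avoids~$Y_1$. The vertices of $A$ before $a$ are anticomplete to $A^*\cup B^+$. If $B^-$ is anticomplete to $A^*$, we let $b$ be the last vertex of $B^-$, with $A'=A^*$ and $B'=B^+$.

In the remaining case let $b$ be the first vertex of $B^-$ with a neighbor in~$A^*$. Then $b\notin Y_0$ by~(a), and the vertices of $B$ before $b$ are anticomplete to $A^*\cup B^+$. We let $A'$ be a final segment of $B^+$ that starts at a neighbor of $a$, and $B'$ a final segment of $A^*$ that starts at a neighbor of~$b$.
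\cqed
\end{proof}

Let $M$ be the subpath of $Y_0$ from $x$ to~$y$. The \emph{ear} $E$ of $Y$ is the union of $M$, the subpath of $A$ from $x$ to $a$, and the subpath of $B$ from $y$ to~$b$. It is a path from $a$ to $b$, and $A'\cup E\cup B'$ is a path between the ends of~$Y$. We replace every bead by this path and delete the vertices that are no longer used. Since $M\subseteq Y_0$ and $E\subseteq Y_2$, property~(a) and Claim~\ref{cl:cut} show that
\begin{equation}\label{eq:ear}
\text{only $a$ and $b$ in $E$ have neighbors outside $E$.}
\end{equation}

Let $H$ be the graph obtained by deleting, in every ear, the inner vertices of $M$ and adding a \emph{virtual edge} $xy$ in their place. The virtual edges form a matching, and some path of $H$ contains them all. By~(b), the first $q$ vertices of $A$ have no neighbor in $H$ outside $A$, apart from the virtual edge. As $A$ is induced, they have degree~2 in~$H$. The same holds for~$B$. We call these $q$-vertex paths \emph{legs}.

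Let $Q$ be a shortest path of $H$ that contains all $t+2$ virtual edges. Let $D_0,\dots,D_t$ be its subpaths between consecutive virtual edges, in order. Each $D_i$ joins tips of two different ears, so it starts and ends with a leg. By minimality of $Q$, it is an induced path of~$G$.

\begin{claim}\label{cl:links}
The paths $D_0,\dots,D_t$ are pairwise anticomplete in~$G$.
\end{claim}

\begin{proof}
Suppose that an edge of $G$ joins two of them. Write them as $a_1\dots a_p$ and $b_1\dots b_{p'}$, so that $Q$ visits $a_1,\dots,a_p$ and later $b_{p'},\dots,b_1$. No edge of $G$ between the two paths is incident with their legs. As they do not induce a $q$-ladder, $G$ has edges $a_ib_{j'}$ and $a_{i'}b_j$ with $i<i'$, $j<j'$, and $(i',j')\neq(i+1,j+1)$. Follow $Q$ up to $a_i$, go to $b_{j'}$, follow $Q$ backwards to $a_{i'}$, go to $b_j$, and follow $Q$ to its end. This path contains all virtual edges and is shorter than $Q$, a contradiction.
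\cqed
\end{proof}

For $1\leq i\leq t$, let $E_i$ be the ear whose virtual edge joins $D_{i-1}$ to~$D_i$. Each of these two paths has one end in $E_i$ and the other outside. By~\eqref{eq:ear}, one of them contains the end $a$ of $E_i$ and the other contains its end~$b$. Any other path $D_j$ has its ends outside $E_i$ and avoids $a$ and $b$, so it is disjoint from~$E_i$.

The subgraph of $G$ induced by $D_0\cup E_1\cup D_1\cup\dots\cup E_t\cup D_t$ is connected. By~\eqref{eq:ear} and Claim~\ref{cl:links}, every path from $D_0$ to $D_t$ in this subgraph meets all of $D_0,\dots,D_t$. A shortest one is an induced path of order at least $t+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(\ref{it:poly})]
Let $G\in\G$ have a path of order $n\geq 2$ and let $t=\lip(G)$. By Lemmas~\ref{lem:one} and~\ref{lem:poly} we have $\lfloor n/t^c\rfloor<t^{c'}$, where $c$ and $c'$ depend only on~$\G$. Hence $t\geq n^{1/(c+c')}$.
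\end{proof}

\section{Templates and trees of ladders}\label{sec:temp}

We now turn to the upper bounds. Let $\G$ be defined by a finite set $\F$ of forbidden induced subgraphs, and fix $q\geq3$ such that all of them have order at most~$q$.

The \emph{profile} of a graph is the set of its connected induced subgraphs of order at most $q$, up to isomorphism. A graph $K$ is a \emph{template} if no member of $\F$ has all its components in the profile of~$K$. In this case $\G$ contains every graph whose profile is included in that of~$K$.

The \emph{word} of a path of an urchin is the 0/1 sequence that records which of its vertices are adjacent to the center. An urchin is \emph{uniform} if all its paths have the same word. A \emph{factor} of a word is a sequence of consecutive letters of it.

\begin{lemma}\label{lem:template}
If $\G$ has ladders, then some $q$-ladder is a template. If $\G$ has urchins, then some uniform $q$-urchin is a template.
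\end{lemma}

\begin{proof}
There are finitely many profiles. So if $\G$ has ladders, it contains a disjoint union of $q$ graphs that are $q$-ladders with the same profile. A graph of order at most $q$ whose components are in this profile is an induced subgraph of the union, as we can use one ladder per component. It is therefore not in $\F$, and each of these ladders is a template.

Suppose that $\G$ has urchins. By two applications of the pigeonhole principle, it contains a disjoint union of $q$-urchins $U_1,\dots,U_q$ whose $q^2$ words all have the same set of factors of length at most~$q$. Let $u$ be one of these words and let $U$ be the uniform $q$-urchin with word~$u$. Consider an induced subgraph of $U$ of order at most~$q$. Apart from the center, it consists of at most $q$ paths, each carrying a factor of $u$ of length at most~$q$. These can be placed in distinct paths of any~$U_i$. So the profile of $U$ is included in that of every $U_i$, and we conclude as before.
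\end{proof}

In a ladder with paths $a_1\dots a_p$ and $b_1\dots b_{p'}$, we call $a_1,b_1$ the \emph{top ends} and $a_p,b_{p'}$ the \emph{bottom ends}. A \emph{traversal} is a path from a top end to a bottom end. The two paths of the ladder are disjoint traversals, but an induced path cannot use two.

\begin{lemma}\label{lem:trav}
A ladder does not have two anticomplete traversals.
\end{lemma}

\begin{proof}
Call $\{a_i,b_j\}$ a \emph{cut} if no rung $a_xb_y$ satisfies $(x-i)(y-j)<0$. Every traversal meets every cut, so two disjoint traversals contain one vertex of the cut each. Consider any rung. If no other rung crosses it, then it is a cut and it joins the two traversals. Otherwise there are rungs $a_ib_{j+1}$ and $a_{i+1}b_j$. Then $\{a_i,b_j\}$ and $\{a_{i+1},b_{j+1}\}$ are cuts, since a rung showing the contrary would cross one of these two rungs in a forbidden way. The two traversals thus both meet, and together cover, the cycle $a_ia_{i+1}b_jb_{j+1}$. Hence they touch.
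\end{proof}

The next construction follows the classical outerplanar example~\cite{AV}, with ladders in place of chords. Given a $q$-ladder $\Lambda$, we define graphs $\Lambda_d$, each with a Hamiltonian path between two \emph{terminals}.
\begin{itemize}
\item The graph $\Lambda_1$ is $\Lambda$ with an edge added between its bottom ends.
\item For $d>1$, take one copy of $\Lambda$ and two copies of $\Lambda_{d-1}$ with terminals $v,v'$ and $w,w'$. Add the edges $a_pv$, $v'w$, and $w'b_{p'}$.
\end{itemize}
In both cases the new terminals are $a_1$ and~$b_1$. The added edges are called \emph{joining edges}.

\begin{lemma}\label{lem:log}
We have $|\Lambda_d|=(2^d-1)|\Lambda|$ and $\lip(\Lambda_d)\leq(6d+3)|\Lambda|$. If $\Lambda$ is a template, then $\Lambda_d\in\G$.
\end{lemma}

\begin{proof}
The order is clear. Consider a connected induced subgraph of $\Lambda_d$ of order at most~$q$. If it contains a rung, it lies in one copy of~$\Lambda$. Otherwise it is a path, and it can be found among the first $q$ vertices of a path of~$\Lambda$. So the profile of $\Lambda_d$ is included in that of $\Lambda$, which proves the last assertion.

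The copies of $\Lambda$ form the edges of a subcubic tree $T$ of diameter at most~$2d$. Its nodes are the pair of terminals and the groups of one or three joining edges added together. Let $Q$ be an induced path and delete its joining edges. Each remaining piece lies in a copy of $\Lambda$, and no edge of that copy joins two pieces. By Lemma~\ref{lem:trav}, at most one piece in each copy is a traversal. Hence the copies that $Q$ traverses form a walk in $T$ with no repeated edge, that is, a path. Every piece lies in a copy incident with one of the at most $2d+1$ nodes of this path. So $Q$ meets at most $6d+3$ copies.
\end{proof}

\section{Ribbed trees whose tidy paths are short}\label{sec:rib}

The doubly logarithmic construction has two steps. The first one, in this section, does not depend on~$\G$. Sources, ribs, and special sources come from~\cite{DR}. Zones and the use of a recursively defined word as a barrier come from~\cite{CDR}. We need a version in which edges of the underlying tree may be chords of the path, and we give a full proof.

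A \emph{ribbed tree} $R$ is obtained from a rooted tree $T$ as follows. The nodes of $T$ are divided into \emph{sources}, which have one child, \emph{marks}, which have at most one child, and \emph{forks}, which have two children. The root is a source. Each mark is joined to one source by an additional edge, called a \emph{rib}. A path of $R$ is \emph{tidy} if it contains every rib that has both ends on it. Subpaths of tidy paths are tidy. We write $\lambda(R)$ for the largest order of a tidy path.

\begin{lemma}\label{lem:ribbed}
For all integers $i\geq1$ and $n\geq4$ there is a ribbed tree $R$ with at least $n$ nodes and $\lambda(R)=O_i\big((\log\log n)^{1+1/i}\big)$.
\end{lemma}

\paragraph{The word.}
We define words $W(i,j)$ whose letters are integers. If $i=0$ or $j=0$, then $W(i,j)$ is a single letter. Otherwise $W(i,j)=XYX$, where $X$ and $Y$ are copies of $W(i-1,j)$ and $W(i,j-1)$, shifted so that all letters of $X$ are larger than those of~$Y$. By induction, each of these words is a palindrome, its consecutive letters are distinct, and its letters make their first appearances in decreasing order.

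Fix $i,j\geq1$ and let $W=W(i,j)$. Again by induction, $W$ has $\ell=\binom{i+j}{i}$ distinct letters, which we take to be $1,\dots,\ell$, and $|W|\leq2^i\ell$. The alphabets of the words that arise in the recursive construction of $W$, including $W$ itself, are called \emph{groups}. Any two groups are disjoint or nested, and a chain of groups has at most $i+j$ members. For letters $c<a$, let $J(a,c)$ be the largest group that contains $c$ but not~$a$.

\begin{lemma}\label{lem:word}
Let $c<a$ and let $F$ be a factor of $W$ that contains~$c$.
\begin{enumerate}
\item\label{it:w1} If $F$ does not contain $a$, then all its letters smaller than $a$ are in $J(a,c)$.
\item\label{it:w2} If $F$ contains $a$, then it contains all letters of $J(a,c)$ larger than~$c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smallest group that contains $a$ and $c$ is the alphabet of a word $XYX$ with $a$ in $X$ and $c$ in $Y$, and $J(a,c)$ is the alphabet of~$Y$. Every occurrence of $c$ in $W$ lies in the middle part of an occurrence of $XYX$. When $X$ is read from either end, all letters before the first $a$ are larger than~$a$. This gives the first item. If $F$ contains $a$, then it includes a prefix or a suffix of $Y$ that contains $c$, and the second item follows in the same way.
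\end{proof}

\paragraph{The tree.}
Write $W=w_\ell w_{\ell-1}\dots w_1$, where $w_a$ starts at the first occurrence of~$a$. All letters of $w_a$ are at least~$a$. We define rooted trees $T_1,\dots,T_\ell$ in which every node other than a fork carries a letter.
\begin{itemize}
\item The tree $T_1$ starts with a path spelling $w_1$, followed by a fork. Below the fork there are two paths, each spelling $w_1$ backwards.
\item For $a>1$, the tree $T_a$ starts with a path spelling $w_a$, followed by a copy of~$T_{a-1}$. Below each leaf we attach a new copy of~$T_{a-1}$. Below each leaf of the result we attach a path spelling $w_a$ backwards.
\end{itemize}
Let $T=T_\ell$. The number of leaves is squared at each step, so $T$ has $2^{2^{\ell-1}}$ leaves.

Each copy of $T_a$ used in the construction, including $T$ itself, is a \emph{zone} of \emph{rank}~$a$. Its root $g$ is a source of rank $a$, and we denote the zone by~$Z(g)$. Its leaves are its \emph{exits}, and its nodes other than the source and the exits form its \emph{interior}. The source and the exits carry the letter~$a$. Two distinct zones are disjoint unless one lies in the interior of the other.

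The nodes that are neither sources nor forks are the marks. A mark with letter $a$ lies in a unique zone of rank $a$, and its rib goes to the source of that zone. This defines the ribbed tree~$R$. Note that the two ends of a rib have the same letter.

\begin{remark}\label{rem:factor}
The letters that appear on a path of $T$ are exactly those of some factor of~$W$. Indeed, give each node the position in $W$ that its letter comes from, and give forks the position $|W|+1$. Positions of adjacent nodes of $T$ then differ by at most one.
\end{remark}

\paragraph{Tidy paths.}
A source $g$ on a path $Q$ is \emph{special} for $Q$ if $Q$ meets the interior of~$Z(g)$.

\begin{lemma}\label{lem:free}
A tidy path $Q$ with no special source has order at most $12|W|$.
\end{lemma}

\begin{proof}
Every rib of $Q$ joins a source to an exit of its zone. Every edge of $R$ joins a node to one of its ancestors. If both neighbors of a node on $Q$ were its ancestors, then this node would be an exit of some zone $Z(g)$, and its neighbors would be $g$ and its parent. As the parent is in the interior of $Z(g)$, this is impossible. So $Q$ is the union of two descending paths.

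Let $D$ be one of them and let $v$ be its first node. The path $D$ never enters the interior of a zone $Z$ from outside that interior. Indeed, an entering tree edge would start at the source of~$Z$. Also, if a rib of $D$ ends in the interior of $Z$, then it ends at an exit of a smaller zone, so it starts in the interior of $Z$ too.

Hence, for $a<\ell$, all zones of rank $a$ met by $D$ lie in a zone of rank $a+1$ that contains $v$, and there is at most one such zone. The nodes of $D$ lie on one root-to-leaf path of $T$, so $D$ meets at most two zones of each rank. Therefore $D$ has at most $2(2|w_a|+1)\leq6|w_a|$ nodes whose smallest zone has rank~$a$. Summing over $a$ gives $|D|\leq6|W|$.
\end{proof}

Let $J$ be a group. A \emph{$J$-path} is a tidy path that starts at a source $g$, whose sources all have their rank in $J$, and that contains no source whose zone strictly contains~$Z(g)$. The \emph{height} of $J$ is the largest size of a chain of groups included in~$J$.

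\begin{lemma}\label{lem:jpath}
If $J$ has height $d$, then every $J$-path has order at most $24d|W|$.
\end{lemma}

\begin{proof}
We use induction on~$d$. Let $Q$ be a $J$-path starting at~$g$. By Lemma~\ref{lem:free} we may assume that it has a special source. Let $g'$ be one of maximum rank $a$, and let $Z=Z(g')$. No source on $Q$ has a zone that strictly contains $Z$, since such a source would be special.

\begin{claim}\label{cl:trap}
The subpath $Q_1$ of $Q$ from $g'$ to the end lies in $Z$, and its last node is in the interior of~$Z$.
\end{claim}

\begin{proof}
Let $B$ consist of $g'$ and the exits of~$Z$. An edge of $R$ that leaves the interior of $Z$ ends in $B$ or at the source of a zone that strictly contains~$Z$. On $Q$ only the first case is possible. As $Q$ is tidy, $Q\cap B$ is a subpath that contains~$g'$. By definition of a $J$-path, $g$ is not in the interior of~$Z$. So the part of $Q$ before $Q\cap B$ avoids the interior. Since $g'$ is special, the part after $Q\cap B$ meets the interior, and hence lies in it.
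\cqed
\end{proof}

The subpath $Q_0$ from $g$ to $g'$ is also a $J$-path. If it had a special source, then Claim~\ref{cl:trap} applied to $Q_0$ would put $g'$ in the interior of a zone whose source is on $Q$, which we have excluded. So $|Q_0|\leq12|W|$. If $g'$ is the last source of $Q$, then $|Q_1-g'|\leq12|W|$ and we are done.

Otherwise let $g''$ be the next source, let $c<a$ be its rank, and let $Q_2$ be the subpath from $g''$ to the end. By Lemma~\ref{lem:free}, at most $12|W|$ nodes lie between $g'$ and~$g''$. The group $J'=J(a,c)$ is strictly included in $J$, as $a,c\in J$. It therefore suffices to show that $Q_2$ is a $J'$-path.

Every node of $Z-g'$ with letter $a$ is joined to $g'$ by a rib. As $Q$ is tidy and $c\neq a$, the letter $a$ does not appear on~$Q_2$. The path $Q_2$ is a sequence of paths of $T$ joined by ribs, and the two ends of each of these ribs have the same letter, which is smaller than~$a$. We apply Remark~\ref{rem:factor} and Lemma~\ref{lem:word}(\ref{it:w1}) to these paths in turn, noting that $J(a,c')=J'$ for all $c'\in J'$. This shows that all letters smaller than $a$ on $Q_2$ are in~$J'$. In particular all sources of $Q_2$ have their rank in~$J'$.

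Suppose finally that $Q_2$ contains a source $\hat g$ whose zone strictly contains~$Z(g'')$. Its rank $b$ satisfies $b\in J'$ and $b>c$. On the subpath of $Q$ from $g'$ to $g''$, only the first and last edges can be ribs. So this subpath includes a path $S$ of $T$ from a node with letter $a$ to a node of $Z(g'')$ with letter~$c$. If $S$ lies in $Z(\hat g)$, then it has a node with letter $b$, by Lemma~\ref{lem:word}(\ref{it:w2}). If not, then it contains the source or an exit of~$Z(\hat g)$. In both cases a node of $Z(\hat g)$ with letter $b$ comes before $g''$ on $Q$, while $\hat g$ comes after~$g''$. The rib between this node and $\hat g$ contradicts the fact that $Q$ is tidy.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ribbed}]
A tidy path that contains a source splits, at a source of maximum rank, into two $\{1,\dots,\ell\}$-paths. By Lemmas~\ref{lem:free} and~\ref{lem:jpath},
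\[
\lambda(R)\leq48(i+j)|W|\leq48(i+j)2^i\ell=O_i(\ell^{1+1/i}),
\]
where we used $\ell\geq((i+j)/i)^i$. Take the least $j\geq1$ such that $2^{2^{\ell-1}}\geq n$. Increasing $j$ by one multiplies $\ell$ by at most $i+1$, so $\ell=O_i(\log\log n)$.
\end{proof}

\section{From ribbed trees to urchins}\label{sec:real}

We now simulate any ribbed tree by a graph that locally looks like a given urchin. We keep $\G$ and $q$ as in Section~\ref{sec:temp}.

\begin{lemma}\label{lem:real}
If $\G$ has urchins, then there is a constant $c$ such that for every ribbed tree $R$, some 2-degenerate graph $G\in\G$ has a path of order $|R|$ and satisfies $\lip(G)\leq c\cdot\lambda(R)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:template}, some uniform $q$-urchin $U$ is a template. Its word $u$ contains a~1, and it starts and ends with $q$ zeros.

Let $T$ be the underlying tree of~$R$. A \emph{knot} is a source or an edge of~$T$. For every knot $\kappa$ we create two vertices $h_\kappa$ and $h'_\kappa$, called \emph{hubs}. For a hub $h$, each use of the symbol $[h]$ stands for a new path on $|u|$ vertices that is joined to $h$ according to~$u$. Each use of $[\,]$ stands for a new path on $q$ vertices.

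List the nodes and edges of $T$ as they are met by a depth-first walk from the root back to the root. A node with $d$ children is listed $d+1$ times, so every knot is listed exactly twice. We replace
\begin{itemize}
\item the first occurrence of a knot $\kappa$ by $[\,]\,h_\kappa\,[\,]$;
\item its second occurrence by $[h_\kappa]\,h'_\kappa\,[h_\kappa]$;
\item each occurrence of a mark whose rib goes to $g$ by $[h_g]\,[h'_g]\,[h_g]$;
\item each occurrence of a fork by nothing.
\end{itemize}
Joining consecutive items by edges gives a graph $G$ with a Hamiltonian path, of order at least~$|R|$.

The components of $G$ minus the hubs are paths of order at most $5|u|$, which we call \emph{threads}. The hubs are pairwise non-adjacent and every other vertex is adjacent to at most one hub. So $G$ is 2-degenerate, as we can delete each thread starting from one of its ends.

\begin{claim}
We have $G\in\G$.
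\end{claim}

\begin{proof}
Let $X$ be a connected induced subgraph of order at most~$q$. If it has no hub, it is a path, so it is in the profile of~$U$. Otherwise it has exactly one hub $h$, because hubs are at distance more than $q$ from each other. A component of $X-h$ either lies in a copy of $[h]$, or starts next to $h$ on the Hamiltonian path and has word $10\dots0$. In both cases it carries a factor of~$u$. Placing these components in distinct paths of $U$ shows that $X$ is in the profile of~$U$.
\cqed
\end{proof}

Let $Q$ be an induced path of~$G$. For every knot $\kappa$, the component of $G-N(h_\kappa)$ that contains $h'_\kappa$ has no other hub. So if $h'_\kappa$ lies between two other hubs on $Q$, then $Q$ has a neighbor of $h_\kappa$ on each side of $h'_\kappa$, and $h_\kappa\notin Q$. It follows that the hubs of $Q$ other than the first and the last belong to distinct knots. Let $\kappa_1,\dots,\kappa_p$ be these knots, in order. We have $|Q|\leq(5|u|+1)(p+3)$, so the next claim finishes the proof.

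\begin{claim}
We have $p\leq2\lambda(R)+1$.
\end{claim}

\begin{proof}
Let $R^*$ be obtained from $R$ by subdividing each edge of $T$ once, and identify each new vertex with its edge. All knots are now vertices of~$R^*$. The hubs of $\kappa_i$ and $\kappa_{i+1}$ are joined on $Q$ through a thread, which lies between two consecutive knots of our list. There are two possibilities. If these two knots are a source and an incident edge, then they are $\kappa_i$ and $\kappa_{i+1}$, and they are adjacent in~$R^*$. Otherwise they are separated in the list by a mark or a fork $y$, and both $\kappa_i$ and $\kappa_{i+1}$ are neighbors of $y$ in~$R^*$. In this case we insert $y$ between $\kappa_i$ and~$\kappa_{i+1}$. We obtain a walk in~$R^*$.

Each inserted node $y$ has at most three neighbors in $R^*$, and the knots are distinct. So if $y$ is repeated, it appears exactly twice, as $y\,\kappa_i\,y$. We replace each such triple by~$y$. This gives a path $Q^*$ of $R^*$ of order at least~$p$.

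Suppose that a rib joins a mark $y$ and a source $g$ that are both on $Q^*$ but not consecutive. Then $y$ lies between two edges $e,e'$ of $T$ on~$Q^*$. It was not repeated in the walk, since the deleted knot would have been~$g$. Hence $Q$ goes from a hub of $e$ to a hub of $e'$ through a single thread, and so it runs through a whole subpath $[h_g][h'_g][h_g]$. But $Q$ also contains a hub of $g$, which contradicts the fact that it is induced.

Suppressing the subdivision vertices of $Q^*$ therefore leaves a tidy path of $R$, of order at least $(p-1)/2$.
\cqed
\end{proof}
\end{proof}

All the pieces of the main theorem are now in place.

\main*

\begin{proof}
The three lower bounds are given by Theorems~\ref{th:lower} and~\ref{th:hmst}. We have $f_\G(n)\leq n$ because $\G$ contains all paths. If $\G$ has ladders, then Lemmas~\ref{lem:template} and~\ref{lem:log} with $d=\lceil\log n\rceil$ give $f_\G(n)=O(\log n)$. If $\G$ has urchins, then Lemmas~\ref{lem:ribbed} and~\ref{lem:real} give $f_\G(n)=O_i((\log\log n)^{1+1/i})$ for every~$i$.
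\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
The class $\G$ satisfies the assumptions of Theorem~\ref{th:main} and is closed under deleting edges. So it has ladders if and only if it contains all disjoint unions of ladders with one rung. This fails exactly when every component of $H$ is a subgraph of such a ladder, which is the condition in the first item. The same argument, with urchins whose center has one neighbor in each path, gives the condition in the second item.
\end{proof}

\begin{remark}\label{rem:dec}
Given $\F$, one can decide whether $\G$ has ladders and whether it has urchins.
\end{remark}

\begin{proof}
Both implications of Lemma~\ref{lem:template} are equivalences. Indeed, the profile does not change when we prolong the paths of a $q$-ladder, or prolong and duplicate those of a uniform $q$-urchin. Being a template depends only on the profile, so it suffices to find out which profiles occur.

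The profile of a uniform $q$-urchin is determined by the factors of length at most $q$ of its word. The words of $q$-urchins with a given set of such factors form a regular language, whose emptiness can be tested. For ladders, add an edge on each cut found in the proof of Lemma~\ref{lem:trav}. The result is made of cycles and copies of $K_4$ glued along edges, together with pendant paths, so ladders have treewidth at most~3. Being a $q$-ladder with a given profile is expressible in monadic second-order logic, and it is decidable whether such a sentence has a model of treewidth at most~3~\cite{Cou}.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that a finitely defined, weakly sparse class containing all paths has one of three behaviors. The finiteness assumption cannot be dropped. For $d\geq1$, let $\Lambda$ be the smallest $2^d$-ladder, which has a single rung, and let $G_d$ be the graph $\Lambda_{d^2}$ of Section~\ref{sec:temp}. By Lemma~\ref{lem:log} it has a Hamiltonian path of order $2^{\Theta(d^2)}$, and $\lip(G_d)=2^{O(d)}$. Its girth exceeds $2^d$, so all its paths of order at most $2^d$ are induced. Hence the class $\G$ of all induced subgraphs of the graphs $G_d$ satisfies
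\[
f_\G(n)=2^{\Theta(\sqrt{\log n})}.
\]
This class has ladders, but they get longer as the graphs grow, and no single one can be repeated at all scales. It would be interesting to know whether intermediate growth also occurs in natural classes, such as those defined by one forbidden induced minor and one forbidden biclique subgraph.

In the third case of Theorem~\ref{th:main} the exponent of $\log\log n$ is the same for all classes. In the first two cases we did not determine the exponents. Do the ratios $\log f_\G(n)/\log n$ and $\log f_\G(n)/\log\log n$, respectively, always converge, and can the limits be computed from~$\F$? For $K_k$-topological-minor-free graphs, Corollary~\ref{cor:top} leaves the exponent between $1/k$ and $2/(k-2)$.

\end{document}
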